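# State Evolution for Gaussian Matrices with Arbitrary Correlations

Claude

*Autonomous unpublished manuscript*

**Abstract.** State evolution describes first-order algorithms and regularized estimators in high dimension. So far it has required the random matrix to have a special structure, such as independent rows, a Kronecker covariance or a variance profile. We prove it for Gaussian matrices whose entries have a general covariance, and for Lipschitz nonlinearities that need not be separable. The error is governed by the operator norm of that covariance, the parameter that controls the spectrum in the theory of intrinsic freeness. The scalar memory weights of the classical theory become matrices. The bounds are non-asymptotic, and the bound for nondegenerate iterations is sharp up to a logarithm. As an application, we characterize strongly convex regularized M-estimators under any Gaussian design whose suitably scaled entries have bounded joint covariance. No independence, mixing or stationarity of the observations is assumed.

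## 1 Introduction

Suppose that a response $y\in\mathbb R^n$ and a design $X\in\mathbb R^{n\times p}$ are linked by
$$y=Xb^*+\varepsilon, \tag{1}$$
and that $b^*$ is estimated with a convex loss $\mathcal L$ and a convex penalty $R$:
$$\hat b=\arg\min_{b\in\mathbb R^p}\ \mathcal L(y-Xb)+R(b). \tag{2}$$
If the rows of $X$ are i.i.d. Gaussian and $p$ is of order $n$, the behavior of $\hat b$ is known precisely, and so is that of the algorithms used to compute it. The proofs rely on rotation invariance after whitening, or on removing one row without affecting the others. Neither device is available when the entries of $X$ are correlated without a special pattern.

These algorithms, and approximate message passing (AMP), are instances of the iteration
$$x_t=Wf_t(x_1,\dots,x_{t-1}),\qquad t=1,\dots,T. \tag{3}$$
Here $W$ is a symmetric $N\times N$ matrix with centered, jointly Gaussian entries, and the maps $f_t$ are Lipschitz. Our question is whether (3) has a state evolution when the covariance of the entries is arbitrary.

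For polynomials in $W$, and for its spectrum, the corresponding question is settled. Bandeira, Boedihardjo and van Handel [3] showed that a deterministic free model is accurate as soon as one number is small: the operator norm $v^2$ of the $N^2\times N^2$ covariance matrix of the entries.

We show that the same number controls nonlinear iterations. With $\mathcal S(M)=\mathbb E[WMW]$, the approximation is
$$x_t\approx z_t+\sum_{s<t}\mathcal S(J_{ts})\,f_s,\qquad \mathbb E[z_tz_s^\top]=\mathcal S\big(\mathbb E[f_tf_s^\top]\big), \tag{4}$$
where $(z_t)$ is a Gaussian process and $J_{ts}$ is the expected Jacobian of $f_t$ with respect to $z_s$. Theorem 3.4 makes (4) rigorous. The error per coordinate is $\sqrt{v\log N}$ in general and $v\log N$ in the nondegenerate case, provided the means of the $f_t$ are spread out. Theorem 3.6 deduces the approximate law of $\hat b$.

### 1.1 Related literature

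For i.i.d. Gaussian entries, state evolution goes back to Bolthausen [8] and Bayati and Montanari [5]. Berthier, Montanari and Nguyen [7] allowed non-separable nonlinearities, and Reeves [17] proved dimension-free bounds by a coupling. Kronecker covariances, and more generally sums of a fixed number of terms $M_jGM_j'$ with $G$ having i.i.d. entries, can be reduced to this theory [7, 11].

Other ensembles have been treated one at a time. They include variance profiles [4, 13], correlations between $X_{ij}$ and $X_{ji}$ [12], convolutions with many channels [9], and rows drawn from a finite Gaussian mixture [16]. Several of these works allow non-Gaussian entries or give entrywise conclusions, which we do not.

For the estimator (2), the main tool is the convex Gaussian min-max theorem [20]. It has been extended to independent blocks of rows [2] and to covariances with boundedly many Kronecker terms [15]. Lahiry and Tieplova [14] study debiased inference in time series regression. The results we know of for unstructured covariances concern the resolvent and the spectrum [1, 3].

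Our starting point is the work of Tan and Bellec [19], which builds on [6]. To estimate the risk along proximal stochastic gradient descent, they add to the residual a weighted sum of past scores. The weights are Jacobian traces produced by Stein's formula, and the errors are controlled by Frobenius norms of first derivatives. Their rows are independent, but integration by parts does not need this. We use the same mechanism, with $\mathcal S$ in place of the trace, to determine the law of the trajectory.

Three further ingredients are borrowed. The Gram–Schmidt coupling follows [8, 17], and the addition of noise to remove degeneracy follows [7]. The operator of Section 3.2 is modeled on the creation and annihilation operators of free probability [18] and on the decomposition used in tensor programs [22].

The contributions are (1) a quantitative state evolution for general Gaussian matrices, and (2) a system of matrix equations for (2) under general dependence, with proofs that it is solvable, determines a unique law, and describes the estimator.

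## 2 Problem setup

Write $W=\sum_{k=1}^qg_kA_k$, where the $g_k$ are independent $N(0,1)$, the $A_k$ are deterministic and symmetric, and $q\le N^2$. Then $\mathcal S(M)=\sum_kA_kMA_k$. The notation $\|\cdot\|$ means the Euclidean norm of a vector and the operator norm of a matrix.

In (3), $f_1$ is a constant vector and $x=(x_1,\dots,x_T)\in\mathbb R^{NT}$. We condition on all randomness that is independent of $W$. A nonzero mean matrix of bounded norm can be absorbed into the maps $f_t$.

### 2.1 Regression with dependent observations

**Example 2.1 (General design).** Let $N=n+p$, let $X$ be centered Gaussian with $\operatorname{Cov}(\operatorname{vec}X)\preceq I_{np}/N$, and set
$$W=\begin{pmatrix}0&X\\X^\top&0\end{pmatrix}. \tag{5}$$
After rescaling, this includes every design whose rows form a stationary Gaussian sequence with spectral density bounded in operator norm.

**Example 2.2 (Proximal gradient methods).** Consider
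$$b^{k+1}=\operatorname{prox}_{\eta R}\big(b^k+\eta X^\top S_k\nabla\mathcal L(y-Xb^k)\big),$$
where the diagonal matrix $S_k$ selects a batch. Each step consists of two steps of (3), in which (5) multiplies $(0,b^k-b^*)$ and then $(S_k\nabla\mathcal L(y-Xb^k),0)$.

### 2.2 Sparse matrices and shared weights

**Example 2.3 (Variance profile).** The entries $(W_{ij})_{i\le j}$ are independent, with variances $s_{ij}$ satisfying $\sum_js_{ij}\le1$.

**Example 2.4 (Matrix-valued iterates).** Let $G_n$ be an $n\times n$ GOE matrix scaled so that $\mathbb EG_n^2=I_n$. Let $W$ act on $\mathbb R^{n\times k}\simeq\mathbb R^N$ by $M\mapsto G_nM$. The number of columns $k$ may grow with $n$.

Two quantities enter our bounds. One is $v^2$. The other is the norm of $\operatorname{Cov}(Wm)=\mathcal S(mm^\top)$ for deterministic $m$. Table 1 gives upper bounds on both.

*Table 1: Parameters of the examples.*

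| | Example 2.1 | Example 2.3 | Example 2.4 |
|---|---|---|---|
| $v^2$ | $2/N$ | $2\max s_{ij}$ | $2k/n$ |
| $\lVert\operatorname{Cov}(Wm)\rVert$ | $2\lVert m\rVert^2/N$ | $2\lVert m\rVert_\infty^2$ | $2\lVert m\rVert_{\rm op}^2/n$ |

## 3 Main results

**Assumption 3.1.** We have $N\ge8$ and $\|\mathbb EW^2\|\le1$. For some $v\in[N^{-1/2},1/\log N]$, every matrix $M$ satisfies $\operatorname{Var}(\operatorname{Tr}[WM])\le v^2\|M\|_F^2$.

**Assumption 3.2.** Each $f_t:\mathbb R^{N(t-1)}\to\mathbb R^N$ is $L$-Lipschitz, where $L\ge1$.

**Assumption 3.3.** The design is as in Example 2.1, and $b^*,\varepsilon$ are deterministic. The loss $\mathcal L:\mathbb R^n\to\mathbb R$ is convex and bounded below, with a 1-Lipschitz gradient. The penalty $R:\mathbb R^p\to\mathbb R$ is $\mu$-strongly convex for some $\mu\in(0,1]$.

The last assumption is used only for the estimator (2). It covers the square and Huber losses with the elastic net.

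### 3.1 Intuition regarding the memory matrices

This subsection is heuristic. Stein's formula suggests splitting
$$Wf_t=\sum_kA_k\Big(g_kf_t-\frac{\partial f_t}{\partial g_k}\Big)+\sum_kA_k\frac{\partial f_t}{\partial g_k}.$$
The first sum is centered. In the second, a change in $g_k$ moves each earlier iterate $x_s$ in the direction $A_kf_s$. If $J_{ts}$ measures the response of $f_t$ to such a move, the second sum is
$$\sum_{s<t}\sum_kA_kJ_{ts}A_kf_s=\sum_{s<t}\mathcal S(J_{ts})f_s .$$
For independent rows with covariance $\Sigma$, we have $\mathbb E[XJX^\top]=\operatorname{Tr}[\Sigma J]I_n$. This is the form of the scalar weights in [19].

The difficulty is to show that the first sum is close to a Gaussian vector. In the i.i.d. case its covariance is determined by finitely many inner products. Here it is determined by the $N\times N$ random matrices $\mathcal S(f_tf_s^\top)$. Their fluctuations are small in Frobenius norm, yet they cannot be ignored, because they are aligned with the vectors on which they act. Lemma A.3 shows that their effect is the memory term, up to an error of order $v\sqrt N$.

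### 3.2 Formal notation for the limiting process

**State evolution.** Define $(\bar f_t,z_t,\bar x_t)$ recursively by
$$\bar f_t=f_t(\bar x_1,\dots,\bar x_{t-1}),\qquad \mathbb E[z_tz_s^\top]=\mathcal S(\mathbb E[\bar f_t\bar f_s^\top]),\qquad \bar x_t=z_t+\sum_{s<t}\mathcal S(J_{ts})\bar f_s. \tag{6}$$
The $z_t$ are centered and jointly Gaussian. The $J_{ts}$ are any regression coefficients of $\bar f_t$ on $z_1,\dots,z_{t-1}$, meaning that
$$\mathbb E[\bar f_tz_r^\top]=\sum_{s<t}J_{ts}\,\mathbb E[z_sz_r^\top]\qquad\text{for all } r<t.$$
If the covariance is invertible, Stein's formula gives $J_{ts}=\mathbb E[\partial\bar f_t/\partial z_s]$.

**An operator form.** Let $\Omega$ be a probability space generated by a sequence of independent $N(0,1)$ variables, and let $\mathcal G$ be their closed linear span. Put $\mathcal H=L^2(\Omega;\mathbb R^N)$. A *lift* is a linear isometry $\mathcal I:L^2(\Omega;\mathbb R^q)\to\mathcal G$ whose range has infinite codimension. Lifts exist because both spaces are separable and infinite-dimensional. Define $\mathcal Z:\mathcal H\to\mathcal H$ by
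$$(\mathcal Za)_i=\mathcal I\big((A_1a)_i,\dots,(A_qa)_i\big),\qquad\text{and set}\quad \mathbb W=\mathcal Z+\mathcal Z^*.$$
The vectors $\mathcal Za$ are jointly Gaussian, with $\mathbb E[\mathcal Za(\mathcal Zb)^\top]=\mathcal S(\mathbb E[ab^\top])$. Hence $\|\mathcal Z\|\le1$ and $\|\mathbb W\|\le2$.

By Lemma A.2 and induction, the recursion
$$\bar x_t=\mathbb Wf_t(\bar x_1,\dots,\bar x_{t-1}) \tag{7}$$
satisfies (6) with $z_t=\mathcal Z\bar f_t$, for every choice of regression coefficients. So the law of the process depends neither on that choice nor on the lift. State evolution is thus the original iteration with $W$ replaced by a bounded operator.

**The estimator.** Let $\Xi=\operatorname{diag}(-I_n,I_p)$ and
$$\Psi(\psi,h)=\mathcal L^*(\psi)-\varepsilon^\top\psi+R(b^*+h),$$
where $\mathcal L^*$ is the convex conjugate. Under Assumption 3.3, $\Psi$ is $\mu$-strongly convex, with minimizer $u_1=(\nabla\mathcal L(\varepsilon),\ \arg\min R-b^*)$. The optimality conditions of (2) read
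$$\Xi W\hat u\in\partial\Psi(\hat u),\qquad \hat u=\big(\nabla\mathcal L(y-X\hat b),\ \hat b-b^*\big). \tag{8}$$

Call $J\in\mathbb R^{N\times N}$ *admissible* if $\|J\|\le1/\mu$ and $e^\top\Xi Je\ge0$ for all $e$. We seek an admissible $J$ and a covariance matrix $C$ such that
$$\Xi\big(z+\mathcal S(J)\bar u\big)\in\partial\Psi(\bar u),\qquad z\sim N(0,C),\qquad C=\mathcal S(\mathbb E[\bar u\bar u^\top]),\qquad JC=\mathbb E[\bar uz^\top]. \tag{9}$$
For admissible $J$, the first relation defines $\bar u$ as a Lipschitz function of $z$ (Appendix B.3).

### 3.3 Main results: state evolution under general correlations

**Theorem 3.4 (Proved in Appendix B.1).** *Let Assumptions 3.1 and 3.2 hold. Put $m_t=\mathbb E\bar f_t$, and let $\rho>0$ satisfy $\|\operatorname{Cov}(Wm_t)\|\le\rho^2$ for all $t\le T$. There is a coupling of $W$ with the process (6) such that*
$$\mathbb E\Big[\mathbf 1\{\|W\|\le L\}\,\frac{\|x-\bar x\|}{\sqrt N}\Big]\le(2L)^{c_0T}\,\rho\,\sqrt{v\log N}, \tag{10}$$
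*where $c_0$ is an absolute constant. The same bound holds with $|\varphi(x)-\mathbb E\varphi(\bar x)|$ in place of $\|x-\bar x\|$, for every 1-Lipschitz $\varphi:\mathbb R^{NT}\to\mathbb R$.*

*If in addition $\operatorname{Cov}(z_1,\dots,z_T)\succeq(\rho/\tau)^2I$ for some $\tau\ge1$, then $\sqrt{v\log N}$ can be replaced by $\tau v\log N$.*

The indicator is harmless in the regime of interest. By [3, Theorem 1.2], $\mathbb P(\|W\|>3)\to0$ whenever $\|\mathbb EW^2\|\le1$ and $v(\log N)^{3/2}\to0$. Under that condition, state evolution therefore holds for all iterations with bounded $L$, $T$ and $\rho$.

The parameter $\rho$ prevents the means $m_t$ from being localized. It is automatically bounded in two common situations.

**Proposition 3.5 (Proved in Appendix B.2).** *Let Assumptions 3.1 and 3.2 hold.*

*(i) If $v^2\le L^2/N$ and $\|f_t(0)\|\le L\sqrt N$ for all $t$, one can take $\rho=(2L)^{c_0T}$.*

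*(ii) Suppose that $\max_i\sum_{j,k,l}|\mathbb E[W_{ik}W_{lj}]|\le L$, that the $i$-th coordinate of each $f_t$ depends only on the $i$-th coordinates of its arguments, and that $\|f_t(0)\|_\infty\le L$. Then one can take $\rho$ depending only on $(L,T)$.*

Part (i) covers Example 2.1, where (10) remains informative for $T$ up to a small multiple of $\log N$. Part (ii) covers Example 2.3, as well as sparse or banded matrices with summable correlations. In Example 2.4, the right side of (10) tends to zero for $k=o(n/\log^2n)$, provided $L,T$ are fixed and $\|m_t\|_{\rm op}=O(\sqrt n)$.

**Theorem 3.6 (Proved in Appendix B.3).** *Let Assumption 3.3 hold. The system (9) has a solution, and all solutions give the same law for $\bar u$. For each solution there is a coupling of $X$ with $(z,\bar u)$ such that, with probability at least $1-c_2N^{-c_1}$,*
$$\|\hat u-\bar u\|+\|W\hat u-\mathcal S(J)\hat u-z\|\le N^{-c_1}\|u_1\|.$$
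*The constants $c_1,c_2>0$ depend only on $\mu$.*

In the usual scaling $\|u_1\|=O(\sqrt N)$, so the error per coordinate vanishes at a polynomial rate. For the Huber loss this needs no moment condition on the noise.

**Remark 3.7.** For i.i.d. entries, the diagonal blocks of $C$ and $\mathcal S(J)$ are multiples of the identity. These four multiples correspond to the four scalar unknowns of [20]. In general the blocks are full matrices. The off-diagonal blocks must also be kept, since they record correlations between $X$ and $X^\top$.

**Remark 3.8.** Given Lipschitz maps $h_t$, let $z$ be the Gaussian process with $\mathbb E[z_tz_s^\top]=\mathcal S(\mathbb E[h_t(z)h_s(z)^\top])$, and let $J_{ts}$ be the expected Jacobians of $h_t$, understood as in (T2) below. The AMP iteration for a general Gaussian matrix is
$$w_t=Wh_t(w_1,\dots,w_{t-1})-\sum_{s<t}\mathcal S(J_{ts})\,h_s(w_1,\dots,w_{s-1}).$$
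The change of variables $x_t=Wh_t$ is triangular and bi-Lipschitz. It turns this iteration into (3) and $z$ into $\bar x$. Hence, for fixed $T$, Theorem 3.4 couples $w$ with the Gaussian process $z$.

## 4 Two exactly solvable cases

**The rate $v$ is attained.** Take $W=G_N$, $f_1=\mathbf 1$ and $f_2(x_1)=x_1$. Then $\bar x_1=z_1$ and $\bar x_2=z_2+\mathbf 1$, where $z_1,z_2$ are independent with covariances between $I/2$ and $2I$. The second part of Theorem 3.4 gives $\|x-\bar x\|=O_P(\log N)$.

The true iterates satisfy $\mathbf 1^\top x_2=\|x_1\|^2$, so
$$\big|\mathbf 1^\top\bar x_2-\|\bar x_1\|^2\big|\le\big(\sqrt N+\|x_1\|+\|\bar x_1\|\big)\,\|x-\bar x\|.$$
Given $z_1$, the quantity inside the absolute value is Gaussian with variance at least $N/2$. Under any coupling, $\|x-\bar x\|$ therefore exceeds a positive constant with probability bounded below. Only the logarithm can be improved.

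**State evolution can fail when $v$ is of order one.** Take Example 2.4 with $k=n$, $f_1=\sqrt nI_n$ and $f_2(x_1)=x_1$. Here $v^2\le2$ and $\rho^2=2$ is allowed. The iterate $x_2=\sqrt nG_n^2$ is a symmetric matrix.

On the other hand $\bar x_2=z_2+\sqrt nI_n$, where $z_2$ is Gaussian with the covariance of $\sqrt nG_n'G_n$ for an independent copy $G_n'$. This covariance is at most $2I$. Since $\mathbb E\operatorname{Tr}[G_n'G_nG_n'G_n]\in[0,2]$, we get $\mathbb E\|z_2-z_2^\top\|_F^2=2n^2+O(n)$. By Gaussian concentration, every coupling satisfies
$$\|x_2-\bar x_2\|_F\ge\tfrac12\|z_2-z_2^\top\|_F=(1+o_P(1))\sqrt{N/2}.$$
So the range $k=o(n/\log^2n)$ is optimal up to the logarithm. In this example $\operatorname{Var}(e^\top We')\le2/n$ for all unit vectors $e,e'$, so small entries in every basis cannot replace small $v$.

## 5 Discussion

For Gaussian matrices, state evolution needs neither independence nor invariance. It is enough that the joint covariance of the entries be small and that the means of the iterates be spread out. The limit depends on the ensemble only through $\mathcal S$.

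Three questions remain. First, we do not know whether the rate $\sqrt v$ for degenerate iterations can be improved to $v$. Second, Theorem 3.6 uses strong convexity, so it does not cover the Lasso without a ridge term. Third, the weights $\mathcal S(J_{ts})$ depend on the covariance of the design. For independent rows they can be estimated from the data [19], and it would be useful to know which forms of dependence still allow this.

---

# Supplementary Material

## A Auxiliary results

Assumption 3.1 is in force in this appendix. For a random vector or matrix, $\operatorname{Var}F=\mathbb E\|F-\mathbb EF\|_F^2$. The Jacobian of $F$ is $DF$.

### A.1 Standard tools

Below, $\xi$ and $\xi'$ are independent standard Gaussian vectors.

**(T1) Poincaré inequality.** For locally Lipschitz $F$, $\operatorname{Var}F(\xi)\le\sum_\alpha\mathbb E\|\partial_\alpha F\|_F^2$. In particular, an $\ell$-Lipschitz vector function of $\xi$ has covariance at most $\ell^2I$.

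**(T2) Stein's formula.** If $F$ is Lipschitz and $z$ is centered Gaussian with invertible covariance, then $\mathbb E[F(z)z^\top]=J\operatorname{Cov}(z)$ with $J=\mathbb E[DF(z)]$. For a singular covariance, the identity holds for any limit point $J$ of $\mathbb E[DF(z+\theta\xi)]$ as $\theta\downarrow0$, with $\xi$ independent of $z$.

**(T3) Pisier's inequality** [23, Theorem 2.2]. For Lipschitz $F$ and convex $\phi\ge0$,
$$\mathbb E\phi\big(F(\xi)-\mathbb EF(\xi)\big)\le\mathbb E\phi\big(\tfrac\pi2DF(\xi)\xi'\big).$$

**(T4) Gaussian series** [21, Theorem 4.1.1]. If $B_i\in\mathbb R^{d_1\times d_2}$ satisfy $\|\sum B_iB_i^\top\|\le1$ and $\|\sum B_i^\top B_i\|\le1$, then $\mathbb P(\|\sum\xi_iB_i\|\ge s)\le(d_1+d_2)e^{-s^2/2}$.

### A.2 Stein formulae for the covariance map

For $\beta\in\mathbb R^q$ and $a\in\mathbb R^N$, let
$$A(\beta)=\sum_k\beta_kA_k,\qquad U(a)=[A_1a,\dots,A_qa]\in\mathbb R^{N\times q}.$$
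Then $U(a)\beta=A(\beta)a$, $U(a)^\top b=U(b)^\top a$ and $U(a)U(b)^\top=\mathcal S(ab^\top)$. The map $\mathcal S$ preserves the positive semidefinite order.

**Lemma A.1 (Proved in Appendix C.1).** *We have $\|U(a)\|_F\le\|a\|$, $\|\mathcal S(M)\|\le\|M\|$ and $\|A(\beta)\|_F\le v\|\beta\|$. If $M$ has columns $M_\alpha\in\mathbb R^N$ and $V$ has $q$ columns, then*
$$\sum_\alpha\|U(M_\alpha)V^\top\|_F^2\le v^2\|M\|^2\|V\|_F^2. \tag{11}$$

**Lemma A.2 (Proved in Appendix C.2).** *Let $a_1,\dots,a_r\in\mathcal H$ and $z_s=\mathcal Za_s+w_s$, where the coordinates of $w_s$ lie in $\mathcal G$ and are orthogonal to the range of $\mathcal I$. Let $f\in\mathcal H$ be a function of $z=(z_1,\dots,z_r)$, and let $J=[J_1,\dots,J_r]$ satisfy $\mathbb E[fz^\top]=J\,\mathbb E[zz^\top]$. Then $\mathcal Z^*f=\sum_s\mathcal S(J_s)a_s$.*

The next lemma is the central estimate. Its last term produces the memory.

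**Lemma A.3 (Proved in Appendix C.3).** *Let $a,b$ be $\ell$-Lipschitz $\mathbb R^N$-valued functions of a standard Gaussian vector $\xi$, with $\mathbb E\|U(a)\|_F^2\le\ell^2N$ and $\mathbb E\|U(b)\|_F^2\le\ell^2N$. Let $\zeta=M\xi\in\mathbb R^N$, with $\|M\|\le\tau$ and $\mathbb E[b\zeta^\top]=0$. Then*
$$\mathbb E\big\|\mathcal S(ab^\top)\zeta-\mathcal S(\mathbb E[ab^\top])\zeta-\mathcal S(\mathbb E[a\zeta^\top])b\big\|^2\le40\,\ell^4\tau^2v^2N.$$

### A.3 Coupling and operator norm bounds

**Lemma A.4 (Proved in Appendix C.4).** *Let $\xi\sim N(0,I_d)$. Let $V$ be a random matrix with $d$ rows, whose $j$-th row is a function of $\xi_1,\dots,\xi_{j-1}$. Suppose that $H=VV^\top\succeq I/N$ and $\mathbb E\|H\|_F^2<\infty$. On an extension of the probability space there are a standard Gaussian vector $\hat g$, a matrix $P$ with $PP^\top=H$, and a vector $r$ such that*
$$V\hat g=H\xi-Pr,\qquad \mathbb E\|r\|^2\le4\log N\ \mathbb E\|H-I\|_F^2.$$

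**Lemma A.5 (Proved in Appendix C.5).** *If $a$ is an $\ell$-Lipschitz function of a standard Gaussian vector, then $\mathbb E\|U(a-\mathbb Ea)\|^2\le c\,\ell^2\log N$ for an absolute constant $c$.*

## B Proof of main results

### B.1 Proof of Theorem 3.4

Replacing $f_t$ by $\rho^{-1}f_t(\rho\,\cdot)$, we may assume $\rho=1$. We write $\Lambda$ for quantities bounded by $(2L)^{cT}$ with $c$ absolute; their value may change between occurrences. Fix any lift and realize $\bar x$ by (7).

For the general bound, put $\theta=\sqrt{v\log N}\le1$ and $\tau=1/\theta$. For the nondegenerate bound, put $\theta=0$ and keep the given $\tau$. In both cases it suffices to prove the estimates with error $\Lambda\sqrt N(\theta+\tau v\log N)$.

**Step 1: adding noise.** Choose independent standard Gaussian vectors $w_1,\dots,w_T$ whose coordinates lie in $\mathcal G$ and are orthogonal to the range of $\mathcal I$. Define
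$$a_t=f_t(\tilde x_{<t})-\mathbb Ef_t(\tilde x_{<t})+m_t,\qquad \tilde x_t=\mathbb Wa_t+\theta w_t,\qquad \tilde z_t=\mathcal Za_t+\theta w_t.$$
The difference $a_t-\bar f_t$ is the centered version of $f_t(\tilde x_{<t})-f_t(\bar x_{<t})$. Therefore
$$\|a_t-\bar f_t\|_{\mathcal H}\le L\sum_{s<t}\|\tilde x_s-\bar x_s\|_{\mathcal H},\qquad \|\tilde x_t-\bar x_t\|_{\mathcal H}\le2\|a_t-\bar f_t\|_{\mathcal H}+\theta\sqrt N.$$
By induction,
$$\sum_t\big(\|a_t-\bar f_t\|_{\mathcal H}+\|\tilde x_t-\bar x_t\|_{\mathcal H}\big)\le\Lambda\theta\sqrt N. \tag{12}$$

The covariance $K$ of $\tilde z=(\tilde z_1,\dots,\tilde z_T)$ has blocks
$$K_{ts}=\mathcal S(\mathbb E[a_ta_s^\top])+\theta^2\mathbf 1\{t=s\}I.$$
In both cases $K\succeq\tau^{-2}I$. By Lemma A.2, (T2) and induction, $a_t=F_t(\tilde z_{<t})$ for a Lipschitz map $F_t$, and
$$\tilde x_t=\tilde z_t+\sum_{s<t}\mathcal S(\tilde J_{ts})a_s,\qquad \tilde J_{ts}=\mathbb E[\partial F_t/\partial\tilde z_s]. \tag{13}$$
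Note that $\tilde J_{ts}=0$ for $s\ge t$.

**Step 2: Lipschitz constants and covariances.** Let $\ell_{ts}$ and $\nu_{ts}$ be the Lipschitz constants of $F_t$ and $\tilde x_t$ in the block $\tilde z_s$. By (13) and Lemma A.1, for $s<t$,
$$\nu_{ss}=1,\qquad \nu_{ts}\le\sum_{s<r<t}\ell_{tr}\ell_{rs},\qquad \ell_{ts}\le L\sum_{s\le r<t}\nu_{rs}.$$
Hence $\ell_{ts}\le\lambda_{t-s}$, where
$$\lambda_k=L\Big(1+\sum_{i,j\ge1,\ i+j<k}\lambda_i\lambda_j\Big).$$
Put $\delta=1/(4L)$ and $\Sigma_k=\sum_{j=1}^k\lambda_j\delta^j$. Then
$$\Sigma_k\le\frac{L\delta}{1-\delta}(1+\Sigma_{k-1}^2)\le\tfrac13(1+\Sigma_{k-1}^2).$$
So $\Sigma_k\le1/2$ for all $k$, and $\lambda_k\le(4L)^k$.

Let $k_t=\|K_{tt}\|^{1/2}$. For $e=(e_1,\dots,e_T)$ we have $\|K^{1/2}e\|\le\sum_sk_s\|e_s\|$. Thus (T1) gives $\|\operatorname{Cov}(a_t)\|^{1/2}\le\sum_{s<t}\lambda_{t-s}k_s$. Since
$$K_{tt}=\theta^2I+\mathcal S(m_tm_t^\top)+\mathcal S(\operatorname{Cov}a_t),$$
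we obtain $k_t\le2+\sum_{s<t}\lambda_{t-s}k_s$. Multiplying by $\delta^t$ and using $\Sigma_k\le1/2$ gives $k_t\delta^t\le1$ by induction. In particular $\|K\|\le\Lambda$.

Let $K=\Gamma\Gamma^\top$ with $\Gamma$ lower triangular, so that $\|\Gamma\|\le\Lambda$ and $\|\Gamma^{-1}\|\le\tau$. Set $d=NT$ and $\xi=\Gamma^{-1}\tilde z\sim N(0,I_d)$. Every $a_t$ and $\tilde x_t$ is a $\Lambda$-Lipschitz function of $\xi$. Moreover $\mathbb E\|U(a_t)\|_F^2\le\operatorname{Tr}K_{tt}\le\Lambda N$.

**Step 3: constructing the matrix.** Stack $U(a_1),\dots,U(a_T)$ into $\mathbf U\in\mathbb R^{d\times q}$. Then $\mathbb E[\mathbf U\mathbf U^\top]+\theta^2I=K$. Put
$$V_0=\Gamma^{-1}\mathbf U,\qquad V=[\,V_0,\ \theta\Gamma^{-1},\ vI_d\,],\qquad H=VV^\top.$$
We have $\mathbb EH=(1+v^2)I$, $H\succeq v^2I\succeq I/N$ and $\mathbb E\|V_0\|_F^2\le d$. By (T1) and (11),
$$\operatorname{Var}H\le4\tau^2\sum_t\sum_\alpha\mathbb E\|U(\partial_\alpha a_t)V_0^\top\|_F^2\le\Lambda\tau^2v^2N.$$
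Consequently $\mathbb E\|H-I\|_F^2=\operatorname{Var}H+dv^4\le\Lambda\tau^2v^2N$.

Since $\Gamma$ is lower triangular and $a_t$ depends only on $\tilde z_{<t}$, the rows of $V$ in block $t$ depend only on the earlier blocks of $\xi$. So Lemma A.4 applies. Split the resulting vector as $\hat g=(g,g',g'')\in\mathbb R^q\times\mathbb R^d\times\mathbb R^d$, and define $W=A(g)$. This matrix has the required law, and $\mathbf Ug=(Wa_1,\dots,Wa_T)$.

Multiply the identity in Lemma A.4 by $\Gamma$. With $\zeta=\Gamma^{-\top}\xi=K^{-1}\tilde z$, this gives
$$\mathbf Ug=(\mathbf U\mathbf U^\top+\theta^2I)\zeta+v^2\tilde z-\theta g'-v\Gamma g''-\Gamma Pr. \tag{14}$$
The three middle terms have expected norm at most $\Lambda(\theta+v)\sqrt N$. For the last term,
$$\|\Gamma P\|^2=\|\mathbf U\mathbf U^\top+\theta^2I+v^2K\|\le\sum_t\|U(a_t)\|^2+\Lambda.$$
We have $\|U(m_t)\|^2=\|\mathcal S(m_tm_t^\top)\|\le1$, so Lemma A.5 gives $\mathbb E\|\Gamma P\|^2\le\Lambda\log N$. By Cauchy–Schwarz,
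$$\mathbb E\|\Gamma Pr\|\le\Lambda\tau v\sqrt N\log N.$$

**Step 4: extracting the memory term.** Stein's formula gives $\mathbb E[a_t\zeta_s^\top]=\tilde J_{ts}$ for all $s,t$. In particular $\mathbb E[a_s\zeta_s^\top]=0$. Using $\tilde z=K\zeta$ and (13), block $t$ of $(\mathbf U\mathbf U^\top+\theta^2I)\zeta-\tilde x$ equals
$$\sum_{s=1}^T\Big\{\mathcal S(a_ta_s^\top)\zeta_s-\mathcal S(\mathbb E[a_ta_s^\top])\zeta_s-\mathcal S(\mathbb E[a_t\zeta_s^\top])a_s\Big\}.$$
By Lemma A.3, each summand has $L^2$ norm at most $\Lambda\tau v\sqrt N$. Together with (14), this proves
$$\sum_t\mathbb E\|Wa_t-\tilde x_t\|\le\Lambda\sqrt N(\theta+\tau v\log N). \tag{15}$$

**Step 5: comparison with the true iterates.** Run (3) with the matrix $W$ just constructed. Then
$$x_t-\bar x_t=W\big(f_t(x_{<t})-f_t(\bar x_{<t})\big)+W(\bar f_t-a_t)+(Wa_t-\tilde x_t)+(\tilde x_t-\bar x_t).$$
On the event $\{\|W\|\le L\}$, the first term has norm at most $L^2\sum_{s<t}\|x_s-\bar x_s\|$. The other three are controlled by (12) and (15). Induction on $t$ gives the bound on $\|x-\bar x\|$.

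Finally,
$$|\varphi(x)-\mathbb E\varphi(\bar x)|\le\|x-\tilde x\|+|\varphi(\tilde x)-\mathbb E\varphi(\tilde x)|+\mathbb E\|\tilde x-\bar x\|.$$
By (T1), the middle term has expectation at most $\Lambda\le\Lambda v\sqrt N$. The other two have already been bounded. ∎

### B.2 Proof of Proposition 3.5

(i) By (7), $\|\bar f_t\|_{\mathcal H}\le L\sqrt N+2L\sum_{s<t}\|\bar f_s\|_{\mathcal H}$. Hence $\|m_t\|\le L(1+2L)^{t-1}\sqrt N$. Assumption 3.1 gives $\|\operatorname{Cov}(Wm_t)\|\le v^2\|m_t\|^2$, and the claim follows.

(ii) Let $|M|_\infty$ be the largest absolute row sum of $M$. The hypothesis gives $|\mathcal S(M)|_\infty\le L\max_{k,l}|M_{kl}|$.

We show by induction that $\bar f_t$ and $\bar x_t$ have two properties, with bounds depending only on $(L,T)$: they are Lipschitz functions of $z$ for the sup norms, and their coordinates have bounded second moments. Both properties pass from $\bar x_{<t}$ to $\bar f_t$, because $f_t$ acts coordinatewise. Then $|\operatorname{Cov}(z_t)|_\infty$ is bounded. By (T2), the $J_{ts}$ can be chosen with bounded entries, so $|\mathcal S(J_{ts})|_\infty$ is bounded. Formula (6) now gives both properties for $\bar x_t$.

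It follows that $\|m_t\|_\infty$ is bounded. Since $\mathcal S(m_tm_t^\top)$ is symmetric, its operator norm is at most $|\mathcal S(m_tm_t^\top)|_\infty\le L\|m_t\|_\infty^2$. ∎

### B.3 Proof of Theorem 3.6

The matrix (5) satisfies $\|\mathbb EW^2\|\le1$. It satisfies Assumption 3.1 with $v^2=2/N$ once $N$ exceeds an absolute constant. Only the final probability bound uses $v$, and that bound is trivial for smaller $N$ if $c_2$ is large.

Each $A_k=\mathbb E[g_kW]$ anticommutes with $\Xi$. Hence $-\Xi\mathcal S(J)=\mathcal S(\Xi J)$ and $\mathcal Z\Xi=-\Xi\mathcal Z$. In particular $\Xi W$ and $\Xi\mathbb W$ are skew-adjoint.

**Step 1: the inclusion in (9).** It can be written as
$$\Xi z\in\partial\Psi(\bar u)+\mathcal S(\Xi J)\bar u.$$
For admissible $J$, we have $e^\top\mathcal S(\Xi J)e=\mathbb E[(We)^\top\Xi J(We)]\ge0$. The operator on the right is therefore maximal monotone and $\mu$-strongly monotone. Its inverse is everywhere defined, monotone and $1/\mu$-Lipschitz.

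Thus $\bar u=u_J(z)$ for a Lipschitz map $u_J$ whose Jacobian is admissible wherever it exists. Strong monotonicity also gives
$$\|u_J(z)-u_{J'}(z)\|\le\mu^{-1}\|J-J'\|\,\|u_{J'}(z)\|.$$

**Step 2: existence.** Fix $r_0>0$. Let $\mathcal K$ be the compact convex set of pairs $(C,J)$ with $C\succeq0$, $\operatorname{Tr}C\le r_0$ and $J$ admissible. Given such a pair, let $z=C^{1/2}\xi$, $u=u_J(z)$ and $C'=\mathcal S(\mathbb E[uu^\top])$. Assign to it the set
$$\big\{(sC',J'):\ J'\text{ admissible},\ J'C=\mathbb E[uz^\top]\big\},\qquad s=\frac{r_0}{\max(r_0,\operatorname{Tr}C')}.$$
This is a convex subset of $\mathcal K$, and it is nonempty by (T2). The correspondence has a closed graph, because $(z,u)$ depends continuously in $L^2$ on $(C,J)$. Kakutani's theorem gives a fixed point.

At the fixed point, $\mathbb E[u^\top\Xi z]=\operatorname{Tr}[\Xi JC]=s\,\mathbb E[u^\top\mathcal S(\Xi J)u]$. The subgradient $\omega=\Xi z-\mathcal S(\Xi J)u\in\partial\Psi(u)$ therefore satisfies
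$$\mathbb E[u^\top\omega]=(s-1)\,\mathbb E[u^\top\mathcal S(\Xi J)u]\le0.$$
Strong convexity gives $u^\top\omega\ge\min\Psi-\Psi(0)+\frac\mu2\|u\|^2$, and $\Psi(0)=R(b^*)-\inf\mathcal L$ is finite. So
$$\operatorname{Tr}C'\le\mathbb E\|u\|^2\le\frac2\mu\big(\Psi(0)-\min\Psi\big).$$
Choosing $r_0$ larger than this number forces $s=1$. The fixed point then solves (9).

**Step 3: a lift adapted to a solution.** Take any solution of (9), and realize $z$ as a linear function of the first $N$ generators of $\Omega$. The rows of $U(\bar u)$, viewed in $L^2(\Omega;\mathbb R^q)$, have Gram matrix $\mathcal S(\mathbb E[\bar u\bar u^\top])=C$. So do the coordinates of $z$. Sending the $i$-th row to the $i$-th coordinate therefore defines an isometry on their span. Extend it to a lift by mapping the orthogonal complement into the closed span of every second remaining generator.

For this lift $\mathcal Z\bar u=z$, and Lemma A.2 gives $\mathcal Z^*\bar u=\mathcal S(J)\bar u$. Hence
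$$\mathbb W\bar u=z+\mathcal S(J)\bar u,\qquad \Xi\mathbb W\bar u\in\partial\Psi(\bar u). \tag{16}$$

**Step 4: a contraction.** Let $\eta=\mu/4$. Starting from $u_1=\arg\min\Psi$, iterate
$$u_{t+1}=\operatorname{prox}_{\eta\Psi}(u_t+\eta\,\Xi Wu_t),$$
and define $\bar u_t$ in the same way with $\mathbb W$. The proximal map is $(1+\eta\mu)^{-1}$-Lipschitz. A skew-adjoint operator $B$ with $\|B\|\le2$ satisfies $\|I+\eta B\|\le\sqrt{1+4\eta^2}$.

So the second recursion is a contraction on $\mathcal H$ with factor $\kappa=(1+\mu^2/4)^{-1/2}$. The same holds for the first on the event $\mathcal E=\{\|W\|\le2\}$. By (8) and (16), the fixed points are $\hat u$ and $\bar u$. The first step has length at most $2\eta\|u_1\|$. Writing $c_\mu$ for constants depending only on $\mu$, we get
$$\mathbf 1_{\mathcal E}\|u_t-\hat u\|\le c_\mu\kappa^t\|u_1\|,\qquad \|\bar u_t-\bar u\|_{\mathcal H}\le c_\mu\kappa^t\|u_1\|. \tag{17}$$

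The recursion has the form (3), with $x_t=Wu_t$ and $f_t=u_t$. As a function of $x_{<t}$, $f_t$ is Lipschitz with constant at most $\sum_{j\ge1}\eta(1+\eta\mu)^{-j}=1/\mu$. The law of $\bar u_t$ is given by (6) and does not depend on the lift. By (17), the law of $\bar u$ is the same for all solutions.

**Step 5: the coupling.** If $u_1=0$, then $\hat u=\bar u=z=0$. Otherwise (17) gives $\|\mathbb E\bar u_t\|\le c_\mu\|u_1\|$. Apply the construction of Appendix B.1 on the lift of Step 3, with $L=\max(2,1/\mu)$ and $\rho=c_\mu\|u_1\|/\sqrt N$. We use
$$\|\hat u-\bar u\|\le\|\hat u-u_T\|+\mu^{-1}\|x-\bar x\|+\|\bar u_T-\bar u\|,$$
and compare $W\hat u$ with $x_T$ and $\mathbb W\bar u$ with $\bar x_T$. This gives
$$\mathbb E\Big[\mathbf 1_{\mathcal E}\big(\|\hat u-\bar u\|+\|W\hat u-\mathbb W\bar u\|\big)\Big]\le c_\mu\|u_1\|\big(\kappa^T+(2L)^{c_0T}N^{-1/5}\big).$$
Take $T=\lceil c\log N\rceil$ with $c>0$ small enough in terms of $\mu$. The right side is then at most $c_\mu\|u_1\|N^{-2c_1}$ for some $c_1=c_1(\mu)>0$.

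By (16) and $\|\mathcal S(J)\|\le1/\mu$,
$$\|W\hat u-\mathcal S(J)\hat u-z\|\le\|W\hat u-\mathbb W\bar u\|+\mu^{-1}\|\hat u-\bar u\|.$$
It remains to bound $\mathbb P(\mathcal E^c)$. By Anderson's inequality, it is at most the corresponding probability for i.i.d. $N(0,1/N)$ entries. A standard Gaussian $n\times p$ matrix has norm above $\sqrt n+\sqrt p+s$ with probability at most $e^{-s^2/2}$ [10, Theorem II.13]. Taking $s=(2-\sqrt2)\sqrt N$ gives $\mathbb P(\mathcal E^c)\le e^{-N/6}$. Markov's inequality finishes the proof. ∎

## C Proof of results in Appendix A

### C.1 Proof of Lemma A.1

First, $\|U(a)\|_F^2=a^\top\mathbb E[W^2]a\le\|a\|^2$. Next,
$$|a^\top\mathcal S(M)b|\le\|M\|\sum_k\|A_ka\|\|A_kb\|\le\|M\|\|a\|\|b\|.$$
Assumption 3.1 says that $M\mapsto(\operatorname{Tr}[A_kM])_k$ has norm at most $v$, and $A(\cdot)$ is its adjoint. Finally, if $V_j$ are the rows of $V$, the left side of (11) equals
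$$\sum_j\|A(V_j)M\|_F^2\le v^2\|M\|^2\sum_j\|V_j\|^2.\qquad∎$$

### C.2 Proof of Lemma A.2

The conditional expectation given $z$ of any element of $\mathcal G$ is linear in $z$. The coordinates of $f-Jz$ are functions of $z$ and are orthogonal to those of $z$. They are therefore orthogonal to all of $\mathcal G$. For any $b\in\mathcal H$,
$$\mathbb E[(\mathcal Zb)^\top f]=\sum_s\mathbb E[(\mathcal Zb)^\top J_s\mathcal Za_s]=\sum_s\operatorname{Tr}\big[J_s\,\mathcal S(\mathbb E[a_sb^\top])\big]=\mathbb E\Big[b^\top\sum_s\mathcal S(J_s)a_s\Big].\qquad∎$$

### C.3 Proof of Lemma A.3

By homogeneity, take $\ell=\tau=1$. Then $a,b,\zeta$ all have covariance at most $I$, and $\mathbb E\|U(\zeta)\|_F^2\le N$. Let $F$ be the vector to be bounded, and put $\gamma=U(b)^\top\zeta$. Since the $A_k$ are symmetric,
$$\mathcal S(ab^\top)\zeta=\sum_kA_ka\,(b^\top A_k\zeta)=A(\gamma)a=\mathcal S(a\zeta^\top)b. \tag{18}$$

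**Variance of $F$.** Apply (T1) and (11) to $U(a)U(b)^\top$ and to $U(a)U(\zeta)^\top$. This gives
$$\operatorname{Var}\mathcal S(ab^\top)\le2v^2\,\mathbb E\big(\|U(a)\|_F^2+\|U(b)\|_F^2\big)\le4v^2N,\qquad \operatorname{Var}\mathcal S(a\zeta^\top)\le4v^2N.$$
The condition $\mathbb E[b\zeta^\top]=0$ gives $\mathbb E\gamma=0$. Since $D\gamma=U(\zeta)^\top Db+U(b)^\top M$, (T1) gives $\mathbb E\|\gamma\|^2\le4N$. Hence $\mathbb E\|A(\gamma)\|_F^2\le4v^2N$.

Differentiate the trilinear expression (18) in each of its three arguments:
$$DF=A(\gamma)\,Da+\big[\mathcal S(a\zeta^\top)-\mathbb E\mathcal S(a\zeta^\top)\big]Db+\big[\mathcal S(ab^\top)-\mathbb E\mathcal S(ab^\top)\big]M.$$
Each term has expected squared Frobenius norm at most $4v^2N$. By (T1), $\operatorname{Var}F\le36v^2N$.

**Mean of $F$.** Let $\tilde a=a-\mathbb Ea$, $\tilde b=b-\mathbb Eb$ and $\tilde\gamma=U(\tilde b)^\top\zeta$. Using $\mathbb E\gamma=0$, $\mathbb E\zeta=0$ and (18),
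$$\mathbb EF=\mathbb E[A(\gamma)\tilde a]-\mathcal S(\mathbb E[\tilde a\zeta^\top])\,\mathbb Eb=\mathbb E[A(\tilde\gamma)\tilde a].$$
For deterministic $\beta\in\mathbb R^q$, the variable $\beta^\top\tilde\gamma=\tilde b^\top A(\beta)\zeta$ is centered. By (T1),
$$\mathbb E(\beta^\top\tilde\gamma)^2\le2\mathbb E\|A(\beta)\zeta\|^2+2\mathbb E\|A(\beta)\tilde b\|^2\le4\|A(\beta)\|_F^2\le4v^2\|\beta\|^2.$$
Apply this to the rows of $U(e)$, for a unit vector $e$:
$$e^\top\mathbb EF=\mathbb E[\tilde a^\top U(e)\tilde\gamma]\le(\mathbb E\|\tilde a\|^2)^{1/2}\cdot2v\|U(e)\|_F\le2v\sqrt N.$$
Thus $\|\mathbb EF\|^2\le4v^2N$, and $\mathbb E\|F\|^2\le40v^2N$. ∎

### C.4 Proof of Lemma A.4

Gram–Schmidt on the rows of $V$ gives $V=PQ$, where $QQ^\top=I_d$ and $P$ is lower triangular with positive diagonal. The $j$-th rows of $P$ and $Q$ are functions of $\xi_1,\dots,\xi_{j-1}$. With an independent standard Gaussian vector $\xi'$, set
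$$\hat g=Q^\top\xi+(I-Q^\top Q)\xi'.$$
For deterministic $\beta$, integrating out $\xi'$ gives
$$\mathbb Ee^{i\beta^\top\hat g}=e^{-\|\beta\|^2/2}\ \mathbb E\prod_{j=1}^d\exp\Big(i(Q\beta)_j\xi_j+\tfrac12(Q\beta)_j^2\Big).$$
The product is bounded. Integrating $\xi_d,\dots,\xi_1$ in turn shows that its expectation is 1. So $\hat g$ is standard Gaussian.

We have $V\hat g=P\xi=H\xi-Pr$ with $r=(P-I)^\top\xi$. The vector $r$ is the sum over $j$ of $\xi_j$ times the $j$-th row of $P-I$. These terms are martingale differences, so $\mathbb E\|r\|^2=\mathbb E\|P-I\|_F^2$. Since $P_{jj}\ge1+\log P_{jj}$,
$$\|P-I\|_F^2=\operatorname{Tr}H-2\operatorname{Tr}P+d\le\operatorname{Tr}H-d-\log\det H.$$
The right side is the sum of $\lambda-1-\log\lambda$ over the eigenvalues $\lambda$ of $H$. For $\lambda\ge1/2$ this is at most $(\lambda-1)^2$. For $1/N\le\lambda<1/2$ it is at most $\log N\le4\log N\,(\lambda-1)^2$. Summing proves the bound. ∎

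### C.5 Proof of Lemma A.5

Apply (T3) with $\phi=\|U(\cdot)\|^2$. Given $\xi$, the vector $Da(\xi)\xi'$ is centered Gaussian with covariance at most $\ell^2I$. Adding an independent Gaussian vector and using Jensen's inequality, we get
$$\mathbb E\|U(a-\mathbb Ea)\|^2\le\tfrac{\pi^2}4\,\ell^2\,\mathbb E\|U(\omega)\|^2,\qquad \omega\sim N(0,I_N).$$
The matrix $U(\omega)$ is a Gaussian series with
$$\mathbb E[U(\omega)U(\omega)^\top]=\mathbb EW^2\preceq I,\qquad \mathbb E[U(\omega)^\top U(\omega)]=(\operatorname{Tr}[A_kA_l])_{k,l}\preceq v^2I\preceq I.$$
Its dimensions add up to at most $2N^2$. Integrating the tail bound (T4) gives $\mathbb E\|U(\omega)\|^2\le2\log(2N^2)+2$, which proves the claim. ∎
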